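# The Approximation Ratio of Ward's Method has Power-Law log₂(3/2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ weighted points in a Euclidean space are to be split into $k$ clusters of small $k$-means cost. Ward's method starts from singletons and repeatedly merges the two clusters whose union raises the cost least. Großwendt, Röglin and Schmidt showed that it can miss the optimum by a large factor, and left its worst-case behavior open.

We prove two upper bounds, neither of which involves the dimension. The first says that the approximation ratio is $O(n^{\log_2(3/2)})$. The known bad instances meet this bound, so the worst-case ratio on $n$ points is determined up to a constant factor.

The second says that the ratio is at most $k^{O(\log k)}$, whatever the number of points. Thus, Ward's method is a constant-factor approximation for each fixed $k$.

The second proof adapts the sphere-packing analysis that Kartowsky and Tal gave for greedy-merge channel degrading.

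## I. Introduction

Ward's method [1] has been a standard tool for hierarchical clustering since 1963. It is the greedy algorithm for the $k$-means objective, and one run yields a clustering for every $k$. Constant-factor guarantees are known for more elaborate hierarchical algorithms [2]. Among greedy ones, they are known for complete linkage with radius and diameter objectives in fixed dimension [3], [4].

The study of Ward's approximation ratio was begun by Großwendt, Röglin and Schmidt [5]. They proved a ratio of $2$ on well-separated instances and of $O(1)$ on the line. They also gave instances in $\mathbb R^d$, with $k=2^d$, on which the ratio is $\Omega((3/2)^d)$. Their conclusion singles out the worst-case behavior of the method as the main topic for further work. We know of no earlier upper bound that holds for arbitrary instances.

Our starting point is a greedy algorithm from coding theory. Greedy-merge shrinks the output alphabet of a channel by repeatedly merging the two letters that lose the least mutual information. Kartowsky and Tal [6], building on [7], attach a "sphere" to the posterior vector of each letter. If no merge is cheap, the spheres are disjoint, and a weighted volume count in square-root coordinates limits their number. Summing the resulting bounds over all steps gives a power-law.

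That analysis bounds the loss in absolute terms, whereas we must compare with the optimum of the given instance. To do so in our second result, we regard the optimal cluster of a point as a channel input and its Ward cluster as the output. Packing arguments for agglomerative clustering also appear in [3] and, for the height of Ward's dendrogram, in [8]. There they are carried out in the ambient space and depend on its dimension.

Table I summarizes the situation. Throughout,
$$\gamma=\log_2(3/2)\approx0.585,\qquad \alpha=\log_32=\frac1{1+\gamma}.$$

**Table I.** Bounds on the approximation ratio. New results are marked ✓.

| Instances | Lower bound | Upper bound |
|---|---|---|
| Well separated | | $2$ [5] |
| On the line | | $O(1)$ [5] |
| Arbitrary, in terms of $n$ | $\Omega(n^\gamma)$ [5] | $O(n^\gamma)$ ✓ |
| Arbitrary, in terms of $k$ | $\Omega(k^\gamma)$ [5] | $k^{O(\log k)}$ ✓ |

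Our first main result (Section III) is the bound $O(n^\gamma)$. It extends to a tight trade-off when Ward's method may keep extra clusters. The packing is done in the ambient space, with overlapping spheres whose weights add up to at most one.

Our second main result (Section IV) is the bound $k^{O(\log k)}$. Here the packing is done among posterior vectors, as in [6]. We do not know whether this bound is tight.

Section V verifies a variant of the instances of [5], so that the tightness of the first result can be checked here. Tightness refers to the number of distinct points, since these instances use large weights.

## II. Framework and notation

We are given a set $P\subset\mathbb R^d$ of $n$ distinct points with weights $w_x>0$. Integer weights model repeated points, which Ward's method merges first at no cost. For nonempty $A\subseteq P$, let
$$w_A=\sum_{x\in A}w_x,\qquad \mu_A=\frac1{w_A}\sum_{x\in A}w_xx,\qquad X_A=\sum_{x\in A}w_x\|x-\mu_A\|^2 .$$
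The cost of a partition is the sum of $X_A$ over its clusters. The least cost with $k$ clusters is
$$\mathrm{OPT}_k=\min_{|C|=k}\sum_x w_x\operatorname{dist}(x,C)^2.$$

Merging $A$ and $B$ raises the cost by
$$\Delta(A,B)=\frac{w_Aw_B}{w_A+w_B}\|\mu_A-\mu_B\|^2. \tag{1}$$
Ward's method always merges a pair of least $\Delta$, with ties broken arbitrarily. We write $\mathrm{WARD}_m$ for its cost when $m$ clusters remain, and $\delta_i$ for the cost of its $i$th merge. The Lance–Williams identity [9] reads
$$\Delta(A\cup B,E)=\frac{(w_A+w_E)\Delta(A,E)+(w_B+w_E)\Delta(B,E)-w_E\Delta(A,B)}{w_A+w_B+w_E}. \tag{2}$$
It implies the known monotonicity $\delta_1\le\delta_2\le\cdots$; see also [5].

The method is optimal for $k=1$, so fix $2\le k<n$. Put $N=n-k$, $T=\delta_N$ and $\mathrm{OPT}=\mathrm{OPT}_k>0$. Fix an optimal set $C$ of $k$ *centers*, and let $z(x)$ be a center nearest to $x$. Put $O_A=\sum_{x\in A}w_x\|x-z(x)\|^2$. Minkowski's inequality gives
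$$\sqrt{w_A}\,\operatorname{dist}(\mu_A,C)\le\sqrt{X_A}+\sqrt{O_A}. \tag{3}$$

We use merge cost as time. For $0<t<T$, let $\mathcal P_t$ be the partition after all merges of cost at most $t$. Let $\mathcal P_T$ be Ward's $k$-clustering. The *radius* of $A\in\mathcal P_t$ is $r_A=\sqrt{t/w_A}$. Distinct $A,B\in\mathcal P_t$ have $\Delta(A,B)\ge t$, which by (1) says
$$\|\mu_A-\mu_B\|^2\ge r_A^2+r_B^2. \tag{4}$$

The *excess* is $e(t)=|\mathcal P_t|-k$. We shall track the function
$$Y(t)=\mathrm{OPT}+\sum_{i=1}^N\min(\delta_i,t). \tag{5}$$
It is concave and non-decreasing, its right derivative on $(0,T)$ is $e(t)$, and $Y(t)/t$ is decreasing. For $0<t\le T$,
$$Y(t)=\mathrm{OPT}+\sum_{A\in\mathcal P_t}X_A+t\,e(t). \tag{6}$$
In particular, $Y(T)=\mathrm{OPT}+\mathrm{WARD}_k$.

Logarithms without a base are natural. The letter $K$ denotes universal constants, which may differ between statements and which we do not optimize.

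## III. Upper bound in terms of the number of points

### A. Main result

**Theorem 1.** *For every instance, in any dimension, and all $0\le j<n-k$,*
$$\mathrm{WARD}_{k+j}\le K\left(\frac{n-k}{j+1}\right)^{\gamma}\mathrm{OPT}_k .$$
*In particular, $\mathrm{WARD}_k\le Kn^{\gamma}\,\mathrm{OPT}_k$. Both bounds are tight up to the constant.*

We deduce this from a bound on the growth of $Y$.

**Theorem 2.** *For $0<v\le u\le T$,*
$$Y(u)\le K\,(u/v)^{1-\alpha}\,Y(v).$$

The following picture motivates the exponent. Suppose that all points lie very near the centers, and that each center has a cluster sitting on it. By (4), any further cluster $A$ has its centroid at distance $r_A$ or more from all centers, and hence from its own points. So $X_A\ge t$. Merging two such clusters, each of cost $X$, then yields cost at most $3X$. The cost can at most triple while the number of clusters halves, and $3^\alpha=2$.

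The work lies in handling clusters that move off their centers. We prove Theorem 2 in the next three subsections, and then derive Theorem 1.

### B. Weighted sphere-packing

Give the sphere of radius $r_A$ around $\mu_A$ the weight $1-\|\zeta-\mu_A\|^2/r_A^2$ at each of its points $\zeta$. The spheres may overlap, but their weights never add up to more than one. For a finite nonempty $S\subset\mathbb R^d$, put
$$\phi_t(A,S)=\min\{1,\;w_A\operatorname{dist}(\mu_A,S)^2/t\}.$$

**Lemma 3.** *For $0<t\le T$, we have $\sum_{A\in\mathcal P_t}\bigl(1-\phi_t(A,S)\bigr)\le|S|$.*

*Proof.* Assign each cluster with $\phi_t<1$ to a nearest point of $S$. Let $\mathcal F$ be a nonempty family assigned to one point $c$, and let $w$ be its total weight. The second moment about $c$ is at least the second moment about the mean. Summing over unordered pairs in $\mathcal F$ and using (4),
$$\sum_{A\in\mathcal F}w_A\|\mu_A-c\|^2\ge\frac1w\sum_{\{A,B\}}w_Aw_B\|\mu_A-\mu_B\|^2\ge\frac tw\sum_{\{A,B\}}(w_A+w_B)=t(|\mathcal F|-1).$$
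Hence $\mathcal F$ contributes at most $1$ to the sum in the lemma. ∎

**Corollary 4.** *We have $t\,e(t)\le\frac23Y(t)$. Thus $Y(t)^3/t^2$ is non-increasing on $(0,T]$.*

*Proof.* By Lemma 3 with $S=C$, and by (3) and (6),
$$t\,e(t)\le t\sum_A\phi_t(A,C)\le2\sum_A(X_A+O_A)=2\bigl(Y(t)-t\,e(t)\bigr).$$
The second claim follows since $Y'=e$. ∎

### C. Marked and unmarked clusters

From each $B\in\mathcal P_T$ draw one point, choosing $x$ with probability $w_x/w_B$. A cluster is *marked* if it contains a drawn point. At any time $t\le T$, exactly $k$ clusters are marked and $e(t)$ are unmarked.

The next lemma shows that unmarked clusters seldom have $X_A$ much below $t$. Define
$$\sigma_t(A)=\max\{0,\;1-\sqrt{X_A/t}\},\qquad D(t)=\sum_{\text{unmarked }A\in\mathcal P_t}\sigma_t(A)^2 .$$

**Lemma 5.** *For $0<t<T$,*
$$\mathbb E\,D(t)\le160\left(\frac{Y(T)}T+\frac{\mathrm{OPT}}t+\frac{Y(t)}{\sqrt{tT}}\right).$$

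*Proof.* Write $\phi(A)=\phi_t(A,C)$. By (3), $\sigma_t(A)\le1-\sqrt{\phi(A)}+\sqrt{O_A/t}$. Therefore
$$\sigma_t(A)^2\le2(1-\phi(A))+2O_A/t.$$
There are $k=|C|$ marked clusters. So, by Lemma 3, the sum of $1-\phi$ over unmarked clusters is at most the sum of $\phi$ over marked ones. Taking expectations,
$$\mathbb E\,D(t)\le\frac{2\,\mathrm{OPT}}t+2\sum_{B\in\mathcal P_T}\;\sum_{A\in\mathcal P_t,\,A\subseteq B}\frac{w_A}{w_B}\,\phi(A). \tag{7}$$
We bound the double sum in three parts.

For $B\in\mathcal P_T$, consider the open ball of radius $r_B/2$ around $\mu_B$, where $r_B=\sqrt{T/w_B}$. By (4), these $k$ balls are disjoint. A ball with no center has $w_B\operatorname{dist}(\mu_B,C)^2\ge T/4$. By (3), there are at most $8Y(T)/T$ such balls. There are only $k$ centers, so the balls with two or more centers are no more numerous than those with none. The clusters $B$ of these two kinds contribute at most $16Y(T)/T$.

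Now let the ball of $B$ contain exactly one center $c$, and write $r=r_B$. We have $\sum_{A\subseteq B}w_A\|\mu_A-\mu_B\|^2\le X_B$. So the clusters $A$ with $\|\mu_A-\mu_B\|>r/8$ contribute at most $64X_B/T$. Over all $B$, this is at most $64Y(T)/T$.

Finally, let $\|\mu_A-\mu_B\|\le r/8$ and $x\in A$.

- Suppose $\|x-\mu_B\|\le r/4$. Either $z(x)=c$, or $\|x-z(x)\|\ge r/4$ while $\|x-c\|\le3r/4$. In both cases, $\|x-c\|\le3\|x-z(x)\|$.
- Otherwise $\|x-\mu_A\|\ge r/8$, and $\|x-c\|\le\|x-\mu_A\|+5r/8\le48\|x-\mu_A\|^2/r$.

Summing over $x\in A$ and applying Cauchy–Schwarz,
$$w_A\|\mu_A-c\|\le3\sqrt{w_AO_A}+48X_A/r .$$
Put $q=w_A/w_B\le1$, so that $r^2w_A=qT$. Then $\sqrt{\phi(A)}\le3\sqrt{O_A/t}+48X_A/\sqrt{qtT}$. Since $\min\{1,(a+b)^2\}\le2a^2+\sqrt2\,b$ for $a,b\ge0$,
$$q\,\phi(A)\le18\,O_A/t+68\,X_A/\sqrt{tT}.$$
These clusters contribute at most $18\,\mathrm{OPT}/t+68Y(t)/\sqrt{tT}$. Substituting the three parts in (7) proves the lemma. ∎

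### D. A potential function

Let $L(t)$ be the number of unmarked $A\in\mathcal P_t$ with $X_A<t$.

**Lemma 6.** *For $0<v\le u<T$ and every choice of marks,*
$$u^\alpha e(u)\le v^{\alpha-1}Y(v)+\int_v^uL(t)\,t^{\alpha-1}\,dt .$$

*Proof.* Let $\Psi(t)=\sum\max(X_A,t)^\alpha$, where the sum is over unmarked $A\in\mathcal P_t$. Then $\Psi(u)\ge u^\alpha e(u)$. Also, by (6),
$$\Psi(v)\le v^{\alpha-1}\sum(X_A+v)\le v^{\alpha-1}Y(v).$$
Between merges, the derivative of $\Psi$ is $\alpha L(t)t^{\alpha-1}$ almost everywhere. It remains to show that no merge increases $\Psi$.

A merge involving a marked cluster only removes a term. Suppose two unmarked clusters merge at cost $t$, and let $a\ge b\ge t$ be their values of $\max(X_A,t)$. The new term is at most $(a+2b)^\alpha$. By concavity, $(a+2b)^\alpha-a^\alpha$ is non-increasing in $a$. At $a=b$ it equals $(3^\alpha-1)b^\alpha=b^\alpha$. So the new term is at most $a^\alpha+b^\alpha$. ∎

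Lemma 5 controls clusters with a sizable $\sigma_t$, whereas $L(t)$ counts all clusters with $\sigma_t>0$. The two are linked by the fact that $\sigma_t$ is small and positive only briefly.

**Lemma 7.** *Let $0<s\le s'<T$ with $s'\le2s$, and let $a,\theta>0$. If $e(s)\le a$ and $\mathbb E\,D(t)\le a\theta^3$ on $[s,s']$, then*
$$\mathbb E\int_s^{s'}L(t)\,\frac{dt}t\le7a\theta .$$

*Proof.* If $\theta\ge1/2$, use $L(t)\le a$. So let $\theta<1/2$. The expected number of unmarked clusters with $\sigma_t\ge\theta$ is at most $a\theta$. They contribute at most $a\theta\log2$.

A given cluster has $0<\sigma_t(A)<\theta$ only for $X_A<t<X_A/(1-\theta)^2$. The integral of $dt/t$ over this interval is at most $3\theta$. The unmarked clusters that occur during $[s,s']$ arise by merging those of time $s$, so there are at most $2a$ of them. They contribute at most $6a\theta$. ∎

*Proof of Theorem 2.* Scale the weights so that $v=1$. Let $\Lambda>1$ be a universal constant, to be fixed below, and put $u_0=T/\Lambda$. If $u_0\le1$, then $Y(u)\le uY(1)\le\Lambda Y(1)$, and we are done. Otherwise, let
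$$M=\max_{1\le s\le u_0}Y(s)s^{\alpha-1},\qquad\beta=Y(1)/M\le1 .$$
We show that $\beta$ is bounded below by a universal constant.

Let $1\le t\le u_0$. By (6), $e(t)\le Y(t)/t\le Mt^{-\alpha}$. We bound the three terms of Lemma 5, using $1/3<\alpha<2/3$. By Corollary 4,
$$\frac{Y(T)}T\le\Bigl(\frac{u_0}T\Bigr)^{1/3}\frac{Y(u_0)}{u_0}\le MT^{-1/3}u_0^{1/3-\alpha}\le Mt^{-\alpha}\Bigl(\frac tT\Bigr)^{1/3}.$$
The term $Y(t)/\sqrt{tT}$ obeys the same bound. Also, $\mathrm{OPT}/t\le\beta M/t\le\beta Mt^{-\alpha-1/3}$. Hence
$$\mathbb E\,D(t)\le320\,Mt^{-\alpha}\bigl((t/T)^{1/3}+\beta t^{-1/3}\bigr), \tag{8}$$
and the right side decreases in $t$.

For each power of two $s\in[1,u_0]$, apply Lemma 7 with $s'=\min(2s,u_0)$ and
$$a=Ms^{-\alpha},\qquad\theta=7\bigl((s/T)^{1/9}+\beta^{1/3}s^{-1/9}\bigr).$$
Its hypothesis holds by (8). We get $\mathbb E\int_s^{s'}L(t)t^{\alpha-1}dt\le14M\theta$. Summing the two geometric series in $s$,
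$$\mathbb E\int_1^{u_0}L(t)\,t^{\alpha-1}dt\le1400\,M\bigl(\Lambda^{-1/9}+\beta^{1/3}\bigr).$$
By Lemma 6, for $1\le t\le u_0$,
$$Y'(t)=e(t)\le t^{-\alpha}M\Bigl(\beta+1400\bigl(\Lambda^{-1/9}+\beta^{1/3}\bigr)\Bigr).$$
Integrate from $1$ to a point at which $M$ is attained. This gives
$$1\le K_1\bigl(\Lambda^{-1/9}+\beta^{1/3}\bigr),$$
where $K_1\ge1$ is universal and does not depend on $\Lambda$. Choose $\Lambda=(2K_1)^9$. Then $M\le(2K_1)^3Y(1)$, which proves the theorem for $u\le u_0$. For $u_0<u\le T$, we have $Y(u)\le\Lambda Y(u_0)\le\Lambda Mu^{1-\alpha}$. ∎

*Proof of Theorem 1.* Let $u=\delta_{N-j}$ and $v=\mathrm{OPT}/N$. By (5),
$$\mathrm{WARD}_{k+j}\le Y(u),\qquad(j+1)u\le Y(u),\qquad Y(v)\le2\,\mathrm{OPT}.$$
Put $R=Y(u)/\mathrm{OPT}$. If $u\le v$, then $R\le2$. Otherwise, Theorem 2 gives
$$R\le2K(u/v)^{1-\alpha}\le2K\left(\frac{RN}{j+1}\right)^{1-\alpha}.$$
Since $(1-\alpha)/\alpha=\gamma$, we get $R\le(2K)^{1/\alpha}(N/(j+1))^\gamma$. Tightness is Theorem 13. ∎

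## IV. Upper bound in terms of the number of clusters

### A. Main result

**Theorem 8.** *For every instance, in any dimension and with any number of points,*
$$\mathrm{WARD}_k\le k^{K\log k}\,\mathrm{OPT}_k .$$

The main step is to bound the cost of the early merges, of which there may be arbitrarily many. Put $G_0=(10^4k)^k$.

**Theorem 9.** *If $0<\tau\le T$ and $Y(\tau)/\tau\ge G_0$, then $Y(\tau)\le K\,k\log k\cdot\mathrm{OPT}$.*

We first pack posterior vectors, then prove Theorem 9, and lastly treat the remaining merges.

### B. Packing posterior vectors

Draw a point $x$ by weight. View $z(x)$ as a channel input, and the cluster of $x$ as the output. The posterior vector of a cluster $A$ is
$$p_A(c)=\frac1{w_A}\sum_{x\in A:\,z(x)=c}w_x,\qquad c\in C.$$
Define
$$y_A=\sum_cp_A(c)\,c,\qquad\xi_A=\mu_A-y_A,\qquad V_A=\sum_cp_A(c)\|c-y_A\|^2 .$$
Thus $y_A$ lies in the affine hull of $C$, whose dimension is less than $k$. The *residual* $\xi_A$ is the mean of $x-z(x)$ over $A$, so $w_A\|\xi_A\|^2\le O_A$. Also,
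$$w_AV_A\le\sum_{x\in A}w_x\|z(x)-\mu_A\|^2\le2(X_A+O_A).$$
Therefore
$$\sum_{A\in\mathcal P_t}w_A\|\xi_A\|^2\le\mathrm{OPT},\qquad\sum_{A\in\mathcal P_t}w_AV_A\le2Y(t). \tag{9}$$

The following lemma is our counterpart of the packing in [6, Section III], and uses the same coordinates $\sqrt{p}$. The comparison of means with Hellinger distance in its proof is classical [10].

**Lemma 10.** *Let $0<t\le T$ and $J\ge1$. The number of $A\in\mathcal P_t$ with $\|\xi_A\|\le r_A/5$ is at most*
$$(9\sqrt J)^k+\frac{2Y(t)}{Jt}.$$

*Proof.* By (9), at most $2Y(t)/(Jt)$ clusters have $V_A>Jr_A^2$. Let $A,B$ be two of the remaining clusters with small residual. Put
$$r=\max(r_A,r_B),\qquad b=\|y_A-y_B\|,\qquad\eta=\|\sqrt{p_A}-\sqrt{p_B}\|_2 .$$
By (4), $b\ge3r/5$. With $o=(y_A+y_B)/2$, we have $y_A-y_B=\sum_c(p_A(c)-p_B(c))(c-o)$. By Cauchy–Schwarz,
$$b^2\le2\eta^2\sum_c(p_A(c)+p_B(c))\|c-o\|^2=\eta^2(2V_A+2V_B+b^2)\le16J\eta^2b^2 .$$
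So the unit vectors $\sqrt{p_A}\in\mathbb R^k$ are at mutual distance at least $1/(4\sqrt J)$. Comparing volumes, there are at most $(1+8\sqrt J)^k$ of them. ∎

### C. Clusters separated by their residuals

Lemma 10 says nothing about clusters with large residuals. At a single time $t$, there are at most $25\,\mathrm{OPT}/t$ of these, but summing this bound over time would lose a factor depending on $n$. We therefore compare each residual with those of nearby ancestors. Such differences telescope.

Fix $\tau$ as in Theorem 9, and write $Y=Y(\tau)$. For $i\ge0$, put $t_i=2^{-i}\tau$ and $m_i=|\mathcal P_{t_i}|$. We call the members of $\mathcal P_{t_i}$ the clusters *of level $i$*. A set occurring at several levels is treated separately at each.

For $B$ of level $i$ and $\ell\ge0$, let $B^\ell$ be the cluster of level $\max(i-\ell,0)$ containing $B$. Put $y_B^\ell=y_{B^\ell}$. Put $\xi_B^\ell=\xi_{B^\ell}$ if $\ell\le i$, and $\xi_B^\ell=0$ otherwise.

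**Lemma 11.** *For $\ell\ge1$, with sums over all clusters of all levels,*
$$\sum_Bw_B\|\xi_B-\xi_B^\ell\|^2\le\ell\,\mathrm{OPT},\qquad\sum_Bw_B\|y_B-y_B^\ell\|^2\le2\ell\,Y .$$

*Proof.* Let $f$ be a vector function on $P$, with mean $f_B$ over $B$. Let $F_i$ be the sum of $w_B\|f_B\|^2$ over level $i$, and let $F_i=0$ for $i<0$. The sequence $F_i$ is non-decreasing and at most $\sum_xw_x\|f(x)\|^2$.

Take $f(x)=x-z(x)$. By Pythagoras, level $i$ contributes $F_i-F_{i-\ell}$ to the first sum. These differences add up to at most $\ell\sup_iF_i\le\ell\,\mathrm{OPT}$.

For the second sum, take $f(x)=z(x)-y_A$, where $A$ is the level-0 cluster of $x$. Now $\sup_iF_i\le2Y$, by (9). ∎

*Proof of Theorem 9.* Let $Z=\sum_{i\ge0}t_im_i$. We have $\int_0^\tau|\mathcal P_t|\,dt=Y-\mathrm{OPT}+k\tau$ and $k\tau\le Y$. Since $|\mathcal P_t|$ is non-increasing,
$$Y-\mathrm{OPT}\le Z\le4Y. \tag{10}$$
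Choose an integer $h\ge2$, with $h=O(k\log k)$, so large that $Q=(40\sqrt h)^k$ satisfies
$$Q\sum_{\ell\ge h}\ell^42^{-\ell}\le10^{-4}. \tag{11}$$
Define the *step* of a cluster $A$ by
$$g(A)^2=\|y_A-y_A^1\|^2+\|\xi_A-\xi_A^1\|^2.$$
By Lemma 11, $\sum_Aw_Ag(A)^2\le3Y$.

We sort the clusters into four types. Let $B$ have level $i$ and radius $r=r_B$.

- $B$ has *type 1* if $\|\xi_B-\xi_B^h\|>r/10$ or $\|y_B-y_B^h\|>5\sqrt h\,r$.

Otherwise, $B$ goes through stages $\ell=h,\dots,i$, until one of the following two rules stops it. There are no stages if $i<h$.

- It stops with *type 2* if $w_B\ge2^{-\ell}w_{B^\ell}$.
- Failing that, it stops with *type 3* if $g(B^\ell)>r/(10\ell^2)$.

If it is never stopped, $B$ has *type 4*.

We have $\sum_{\ell\ge h}\ell^{-2}\le1$. So a cluster of type 4 has $\|\xi_B\|\le r/5$, and a cluster that reaches stage $\ell$ satisfies
$$\|\xi_B-\xi_{B^\ell}\|\le r/5,\qquad\|y_B-y_{B^\ell}\|\le(5\sqrt h+1)\,r. \tag{12}$$

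We claim the following. Given $A$ of level $i-\ell$ and $w>0$, at most $Q$ clusters $B\subseteq A$ of level $i$ reach stage $\ell$ and have $w\le w_B<2w$.

Indeed, put $\rho=\sqrt{t_i/w}$. The radii of these clusters lie between $\rho/\sqrt2$ and $\rho$. By (4), their centroids are at mutual distance at least $\rho$. By (12), their vectors $y_B$ are at mutual distance at least $3\rho/5$, and within $(5\sqrt h+1)\rho$ of $y_A$. These vectors lie in an affine space of dimension less than $k$. Comparing volumes proves the claim.

Each cluster $B$ of level $i$ contributes $t_i=w_Br_B^2$ to $Z$. We total the contributions by type.

*Type 1.* By Lemma 11, the total is at most $100h\,\mathrm{OPT}+2Y/25$.

*Type 2.* Inside a given $A$ of level $i-\ell$, the clusters stopped at stage $\ell$ occupy at most $\ell+1$ ranges $[w,2w)$ of weight. By the claim, (10) and (11), the total is at most
$$\sum_{\ell\ge h}\sum_{i\ge\ell}(\ell+1)Q\,t_im_{i-\ell}=QZ\sum_{\ell\ge h}(\ell+1)2^{-\ell}\le4\cdot10^{-4}\,Y.$$

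*Type 3.* Inside a given $A$ of level $i-\ell$, the clusters stopped at stage $\ell$ each weigh less than $2^{-\ell}w_A$. Applying the claim to each dyadic range of weights, together they weigh at most $2^{1-\ell}Qw_A$. Each contributes $w_Br_B^2\le100\ell^4w_Bg(A)^2$. By (11), the total is at most
$$200\,Q\sum_{\ell\ge h}\ell^42^{-\ell}\sum_Aw_Ag(A)^2\le0.06\,Y.$$

*Type 4.* Apply Lemma 10 at time $t_i$, with $J=(Y/t_i)^{1/k}$. Using $1-2^{-1/k}\ge1/(2k)$ and $Y/\tau\ge G_0$, the total is at most
$$\sum_{i\ge0}\Bigl(9^k\sqrt{Yt_i}+2Y(t_i/Y)^{1/k}\Bigr)\le\bigl(4\cdot9^kG_0^{-1/2}+4k\,G_0^{-1/k}\bigr)Y\le0.03\,Y .$$

Altogether, $Z\le100h\,\mathrm{OPT}+Y/2$. By (10), $Y\le(200h+2)\,\mathrm{OPT}$. ∎

### D. The remaining merges

Once $Y(t)/t$ is below $G_0$, it is better to cover the posterior vectors by sparse ones. This is Maurey's sampling argument [11].

**Lemma 12.** *For $0<t\le T$ and every integer $j\ge1$,*
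$$t\,e(t)\le t\,k^j+2\,\mathrm{OPT}+4Y(t)/j .$$

*Proof.* Let $S$ be the set of averages of $j$ centers, with repetition allowed. Then $|S|\le k^j$. The average of $j$ independent samples from $p_A$ has mean squared distance $V_A/j$ from $y_A$. Hence
$$\operatorname{dist}(\mu_A,S)^2\le2\|\xi_A\|^2+2V_A/j.$$
Now apply Lemma 3 and (9). ∎

*Proof of Theorem 8.* Let $G(t)=Y(t)/t$. This function is continuous and decreasing, and tends to infinity as $t\to0$. By Corollary 4,
$$\frac{d\log G}{d\log t}\le-\frac13 \tag{13}$$
almost everywhere on $(0,T)$. Let $\tau_1\le\tau_2$ be the largest times in $(0,T]$ with $G\ge G_0$ and with $G\ge k^2$, respectively. By Theorem 9, $Y(\tau_1)=O(k\log k)\,\mathrm{OPT}$.

Put $j_0=\log G_0/(2\log k)\le8k$ and $\tilde Y=Y+j_0\mathrm{OPT}$. For $\tau_1<t<\tau_2$, take $j=\lfloor\log G(t)/(2\log k)\rfloor$. Then $1\le j\le j_0$, and $tk^j\le Y(t)/k^j\le Y(t)/j$. By Lemma 12,
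$$\frac{d\log\tilde Y}{d\log t}=\frac{t\,e(t)}{\tilde Y(t)}\le\frac5j\le\frac{20\log k}{\log G(t)} .$$
Changing variables by (13),
$$\log\frac{\tilde Y(\tau_2)}{\tilde Y(\tau_1)}\le60\log k\int_{2\log k}^{\log G_0}\frac{ds}s=60\log k\cdot\log j_0=O(\log^2k).$$
So $Y(\tau_2)\le k^{O(\log k)}\mathrm{OPT}$.

If $\tau_2=T$, we are done. Otherwise $G(\tau_2)=k^2$. By Corollary 4, $YG^2$ is non-increasing, and by (5), $G(T)\ge1$. Hence $\mathrm{WARD}_k\le Y(T)\le k^4Y(\tau_2)$. ∎

## V. Lower bound

The construction below is that of [5], with one extra coordinate added to remove ties. We claim no novelty for it.

**Theorem 13** (after [5]). *For all integers $q\ge1$ and $j\ge0$, there is an instance with integer weights, $k=(j+1)2^q$ and $n=2k$, on which*
$$\mathrm{WARD}_{k+j}\ge\tfrac12\bigl((3/2)^q-1\bigr)\,\mathrm{OPT}_k .$$

Here $(n-k)/(j+1)=2^q$ and $(3/2)^q=(2^q)^\gamma$, so the bound matches Theorem 1. Other values of $n$ are reached by adding remote points and raising $k$ by the same amount. Thus the worst-case ratio on $n$ points is $\Theta(n^\gamma)$.

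*Proof.* Let $a_i^2=\frac12(3/2)^{i-1}$, so that $\sum_{l<i}a_l^2=(3/2)^{i-1}-1$. A *block* consists of the $2^q$ light points $(0,\pm a_1,\dots,\pm a_q)$, of weight $1$, and the $2^q$ heavy points $(\sqrt2,\pm a_1,\dots,\pm a_q)$, of a large integer weight $H$. The instance consists of $j+1$ blocks, placed far apart. Using the heavy points as centers shows that $\mathrm{OPT}_k\le2k$.

We claim that the method begins with $q$ phases, where phase $i$ merges the light clusters that differ only in the sign of $a_i$. Before phase $i$, the light clusters of a block have weight $2^{i-1}$ and centroids $(0,\dots,0,\pm a_i,\dots,\pm a_q)$. The merges of phase $i$ cost $2^ia_i^2=3^{i-1}$ each. All other merges cost more:

- Any other two light clusters of a block are farther apart, since the $a_l$ increase.
- A light centroid is at squared distance at least $(3/2)^{i-1}+1$ from each heavy point. For large $H$, such a merge costs more than $3^{i-1}$.
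- Merging two heavy points costs at least $H$.

By (2), merges involving a newly formed cluster also cost more than $3^{i-1}$. This proves the claim by induction.

After phase $q$, the light points of each block form one cluster, of cost $2^q\bigl((3/2)^q-1\bigr)$. At that moment $k+j+1$ clusters remain. Hence $\mathrm{WARD}_{k+j}\ge k\bigl((3/2)^q-1\bigr)$. ∎
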